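# Inequalities of Noether type for log varieties of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Noether inequality for log canonical pairs of general type in every dimension. Its constants are minimal volumes of lower-dimensional pairs with standard coefficients. If these volumes have the values conjectured by Kollár, the inequality for $n$-dimensional pairs with coefficients at least $\frac12$ reads
$$\operatorname{vol}\ \ge\ \frac{(n+1)p_g-3n+1}{2^n(s_n-1)^{n-2}},$$
where $s_n$ is Sylvester's sequence. For all $n\ge3$ and $p_g\ge3$ we construct pairs attaining equality.

## Introduction

Noether's inequality $K^2\ge 2p_g-4$ is the lower boundary of the geography of minimal surfaces of general type. Reid asked for its analogue in dimension three. Kobayashi [Kob] found 3-folds with $K^3=\frac43p_g-\frac{10}3$, and M. Chen [Ch] showed that the slope $\frac43$ is correct for smooth canonically polarized 3-folds. J. A. Chen, M. Chen and C. Jiang [CCJ] proved $\operatorname{vol}\ge\frac43p_g-\frac{10}3$ for all 3-folds of general type with $p_g\ge21$, and raised the next problem.

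**Question 1.** What form does the Noether inequality take in arbitrary dimension?

For smooth projective $n$-folds, some inequality $\operatorname{vol}\ge a_np_g-b_n$ holds by [CJ], and $a_n$ must be doubly exponentially small by [ETW].

We study the question for projective log canonical (lc) pairs $(X,B)$ of general type. This class includes smooth projective varieties, open manifolds and normal stable varieties. Put
$$\operatorname{vol}(X,B)=\operatorname{vol}(K_X+B),\qquad p_g(X,B)=h^0(X,K_X+\lfloor B\rfloor).$$
For surfaces the problem was solved by Tsunoda and Zhang [TZ] when $B$ is reduced and $p_g\ge2$, and by W. Liu [L] in general. Liu also derived an effective inequality for lc 3-folds.

The *standard coefficients* are $1$ and the numbers $1-\frac1r$ with $r\in\mathbb Z_{>0}$. Let $v_k$ be the least volume of a $k$-dimensional lc pair of general type with standard coefficients. It exists and is positive by [HMX]. We put $v_0=v_{-1}=1$.

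Let $s_0=2$ and $s_{k+1}=s_k(s_k-1)+1$, and put
$$\kappa_k=(s_{k+2}-1)^{-k}\quad(k\ge0),\qquad \kappa_{-1}=1 .$$
Kollár's example [Ko1] shows that $v_k\le\kappa_k$. By *Kollár's conjecture in dimension $k$* we mean the equality $v_k=\kappa_k$; see [T]. For curves it is the classical fact $v_1=\frac1{42}$.

**Corollary 2.** *Let $n\ge3$ and assume Kollár's conjecture in dimensions $\le n-2$. Let $(X,B)$ be an $n$-dimensional lc pair of general type whose nonzero coefficients are at least $\frac12$. Then*
$$\operatorname{vol}(X,B)\ \ge\ \frac{(n+1)\,p_g(X,B)-3n+1}{2^n\,(s_n-1)^{n-2}} .$$
*Equality occurs for every value $p_g\ge3$.*

For $n=3$ no assumption is needed, and the sharp inequality is $\operatorname{vol}\ge\frac1{84}(p_g-2)$.

The main theorem is unconditional, and it needs no descending chain condition on the coefficients. For $p\ge2$ and $0<c\le1$, let $\gamma=\min\{c,\frac{p-1}{p+1}\}$ and define
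$$\Phi_n(p,c)=n\int_0^{\gamma}\bigl(p-1-(p+1)\lambda\bigr)\,d(\lambda^{n-1})=\gamma^{n-1}\bigl(n(p-1)-(n-1)(p+1)\gamma\bigr).\tag{0.1}$$

**Theorem 3.** *Let $0<c\le\frac12$. Let $(X,B)$ be an lc pair of general type of dimension $n\ge2$ whose nonzero coefficients are at least $c$. Assume $p=p_g(X,B)\ge1$, and let $d$ be the dimension of the image of the canonical map.*

1. *If $d=0$, then $\operatorname{vol}(X,B)\ge c^n\,v_{n-1}$.*
2. *If $d\ge1$, then $\operatorname{vol}(X,B)\ge(p-d)\,\min\{c,\tfrac1{d+2}\}^{\,n-d}\,v_{n-d-1}$.*
3. *If $d=1$, then $\operatorname{vol}(X,B)\ge\Phi_n(p,c)\,v_{n-2}$.*

For $n=2$, the bounds (1) and (3) are exactly Liu's optimal values for $c\le\frac12$.

**Remark 4.** We do not prove Kollár's conjecture, so for $n\ge4$ the explicit inequality in Corollary 2 is conditional. Theorem 3 applies to smooth projective varieties with $B=0$, but we do not claim that it is optimal in that smaller class. For $n=3$ it is not, by [CCJ] and [BDY].

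The examples in parts (1)–(3) of the next theorem exist unconditionally. Part (3) shows that restricting to open manifolds changes their volumes by a factor that tends to $1$ doubly exponentially fast.

**Theorem 5.** *Let $n\ge3$, let $c\in(0,\frac12]$ be rational, and let $p\ge2$. All pairs below are $n$-dimensional, lc and of general type, with nonzero coefficients at least $c$.*

1. *There is a pair with $p_g=1$ and volume $c^n\kappa_{n-1}$. There is a pair with $p_g=p$ and volume $\Phi_n(p,c)\kappa_{n-2}$.*
2. *If $1\le d<n$ and $c\ge\frac1{d+2}$, there is a pair with canonical image $\mathbb P^d$, $p_g=d+1$ and volume $(d+2)^{d-n}\kappa_{n-d-1}$.*
3. *There is a log smooth pair with reduced boundary, $p_g=p$ and volume at most*
$$\Bigl(1+\frac1{2s_{n-1}-3}\Bigr)^{n-1}\,\Phi_n(p,\tfrac12)\,\kappa_{n-2}.$$
4. *If Kollár's conjecture holds in dimensions $\le n-2$, the least volume of a pair with $p_g=p$ is exactly $\Phi_n(p,c)\kappa_{n-2}$. Every pair attaining it has a curve as its canonical image.*

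The proof of Theorem 3 enlarges $B$ to a reduced divisor $D$ containing the fixed part of the canonical system. On a general fibre of the canonical map, $K+D$ is then linearly equivalent to an integral divisor supported on $D$. Adjunction to one component of this divisor lowers the dimension once more and produces standard coefficients. Positivity of direct images carries the resulting estimate from the fibre to $X$.

This last step follows the idea of Xiao's filtration method [X]. Weak positivity was brought into the Noether problem in [CCJ]. Our examples refine the products with curves used in [ETW].

## 1. Preliminaries

### 1.1 Conventions

We work over $\mathbb C$. Varieties are projective and boundaries have rational coefficients. A pair $(X,B)$ is *of general type* if $K_X+B$ is big. Its *canonical map* is the rational map given by $|K_X+\lfloor B\rfloor|$. For singularities of pairs and adjunction we follow [Ko2]. The letter $m$ denotes a large and sufficiently divisible integer.

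Kollár's conjecture is often stated for klt pairs with ample log canonical class. This gives the same number $v_k$. Indeed, pass to a log resolution, lower each coefficient $1$ to $1-\frac1r$ with $r\gg0$, and take the canonical model [BCHM]. The volume does not increase.

### 1.2 Positivity of direct images

We use the following two results.

**Positivity Theorem.** *Let $X$ be smooth, let $D$ be a reduced simple normal crossing divisor on $X$, and let $k\ge1$.*

(i) ([Ca, Theorem 4.13]; see also [F].) *If $f:X\to\Gamma$ is a surjective morphism to a smooth curve, then $f_*\mathcal O_X(k(K_{X/\Gamma}+D))$ is a nef vector bundle.*

(ii) ([PS, Variant 1.6].) *If $g:X\to\mathbb P^d$ is a surjective morphism, then $g_*\mathcal O_X(k(K_X+D))\otimes\mathcal O(l)$ is globally generated for $l\ge k(d+1)$.*

On a curve of genus $b$, a nef bundle twisted by a line bundle of degree at least $2b$ is globally generated. This follows from Serre duality.

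### 1.3 Set up for canonical maps

Let $(X,B)$ be as in Theorem 3. Take a log resolution, and give it the boundary consisting of the strict transform of $B$ and the reduced exceptional divisor. Since $(X,B)$ is lc, this preserves the volume and the space $H^0(K_X+\lfloor B\rfloor)$. It also preserves the condition on the coefficients.

We may therefore assume that $X$ is smooth and that
$$|K_X+\lfloor B\rfloor|=|M|+Z_0,$$
where $|M|$ is free, $Z_0$ is the fixed part, and the reduced divisor
$$D=\operatorname{Supp}(B+Z_0)$$
has simple normal crossings. Let $\phi:X\to\mathbb P^{p-1}$ be the morphism given by $|M|$. Put
$$Z=Z_0+D-\lfloor B\rfloor,\qquad Z_B=Z_0+B-\lfloor B\rfloor .$$
Then $Z$ is an effective integral divisor supported on $D$, and
$$K_X+D\sim M+Z,\qquad K_X+B\sim_{\mathbb Q}M+Z_B.\tag{1.1}$$
The divisor $K_X+D$ is big, because $D\ge B$.

## 2. Several lemmas

**Lemma 2.1.** *We have $Z_B\ge cZ$.*

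*Proof.* Let $z$ and $\beta$ be the coefficients of a component of $D$ in $Z_0$ and in $B$. If $\beta=1$, then both $Z_B$ and $Z$ have coefficient $z$.

If $\beta<1$, their coefficients are $z+\beta$ and $z+1$. When $z=0$, the component lies in $B$, so $\beta\ge c$. When $z\ge1$, we have $z\ge\frac12(z+1)\ge c(z+1)$. ∎

**Lemma 2.2.** *Let $F$ be smooth of dimension $e\ge1$, and let $D$ be a reduced simple normal crossing divisor on $F$. Suppose that $K_F+D$ is big and is linearly equivalent to an effective integral divisor $Z$ supported on $D$. Then*
$$\operatorname{vol}(K_F+D)\ge v_{e-1}.$$

*Proof.* Let $D^0$ be the sum of the components of $D$ that do not occur in $Z$. For a large integer $r$, put $D_r=D-\frac1rD^0$. This boundary has standard coefficients, and
$$K_F+D_r\sim_{\mathbb Q}Z-\tfrac1rD^0$$
is big.

*Step 1 (a minimal model).* For small rational $\varepsilon>0$, the boundary
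$$\Delta=D-\varepsilon Z-\tfrac{1-\varepsilon}{r}D^0$$
is klt, and $K_F+\Delta\sim_{\mathbb Q}(1-\varepsilon)(K_F+D_r)$. By [BCHM], a $(K_F+\Delta)$-MMP with scaling ends with a $\mathbb Q$-factorial minimal model $F'$. It is also a $(K_F+D_r)$-MMP.

Denote transforms on $F'$ by a prime. Then $(F',D_r')$ is dlt, the divisor $P=K_{F'}+D_r'$ is nef, and
$$\operatorname{vol}(K_F+D)\ \ge\ P^e=P^{e-1}\cdot Z'-\tfrac1r\,P^{e-1}\cdot (D^0)'\ >\ 0.\tag{2.1}$$

*Step 2 (adjunction).* By (2.1), some component $S$ of $Z'$ satisfies $P^{e-1}\cdot S>0$. It has coefficient $1$ in $D_r'$. Hence $S$ is normal and $P|_S=K_S+\Theta$, where $(S,\Theta)$ is lc.

Adjunction preserves standard coefficients, so $P^{e-1}\cdot S\ge v_{e-1}$. For $e=1$ this only says that a point has degree $1$. Since $Z'$ is integral and $P$ is nef,
$$P^{e-1}\cdot Z'\ge v_{e-1}.$$

*Step 3 (the error term).* Fix an ample divisor $H$ on $F$ such that $H-D^0$ and $H-(K_F+D)$ are big. Let $\alpha:V\to F$ and $\alpha':V\to F'$ be a common resolution.

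Both $\alpha^*H$ and $\alpha'^*P$ are nef, and $\alpha^*H-\alpha'^*P$ is pseudo-effective. Also $\alpha'_*\alpha^*D^0=(D^0)'$. Therefore
$$P^{e-1}\cdot(D^0)'=(\alpha'^*P)^{e-1}\cdot\alpha^*D^0\le(\alpha'^*P)^{e-1}\cdot\alpha^*H\le H^e.$$
Now (2.1) gives $\operatorname{vol}(K_F+D)\ge v_{e-1}-H^e/r$. Let $r\to\infty$. ∎

**Lemma 2.3.** *In the setting of 1.3, suppose $e=n-d\ge1$. Let $F$ be a connected component of a general fibre of $X\to\phi(X)$. Then $Z|_F$ is big and $\operatorname{vol}(Z|_F)\ge v_{e-1}$.*

*Proof.* The pair $(F,D|_F)$ is log smooth with reduced boundary, and $M|_F\sim0$. By (1.1),
$$K_F+D|_F\sim Z|_F.$$
This divisor is big, because $K_X+D$ is big and $F$ is general. Apply Lemma 2.2. ∎

**Lemma 2.4.** *In the setting of 1.3, let $g:X\to T$ be a surjective morphism to a smooth variety, with $M\sim g^*H$. Let $r_k$ be the rank of $\mathcal E_k=g_*\mathcal O_X(kZ)$ for $k\ge1$, and put $r_0=0$. Suppose that $A_k$ are divisors on $T$ such that each $\mathcal E_k(A_k)$ is globally generated. Then, for $0<\gamma\le c$,*
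$$h^0(X,m(K_X+B))\ \ge\sum_{1\le k\le\gamma m}(r_k-r_{k-1})\,h^0(T,mH-A_k).$$

*Proof.* Since $Z$ is effective, the torsion-free sheaves $\mathcal E_k$ form an increasing chain. Put $\mathcal E_0=0$. For each $k$, choose $r_k-r_{k-1}$ sections of $\mathcal E_k(A_k)$ that give a basis of $\mathcal E_k/\mathcal E_{k-1}$ at the generic point of $T$. Together they define an injection
$$\bigoplus_{1\le k\le\gamma m}\mathcal O_T(-A_k)^{\oplus(r_k-r_{k-1})}\hookrightarrow\mathcal E_{\lfloor\gamma m\rfloor}.$$
By (1.1) and Lemma 2.1, $\mathcal E_{\lfloor\gamma m\rfloor}(mH)$ is a subsheaf of $g_*\mathcal O_X(m(K_X+B))$. Twist the injection by $mH$ and take global sections. ∎

**Lemma 2.5.** *Let $e\ge1$, and let $(r_k)$ be a nondecreasing sequence with $r_k=u\,k^e/e!+o(k^e)$. For every continuous function $\psi$ on $[0,\gamma]$,*
$$\lim_{m\to\infty}\frac{e!}{m^e}\sum_{1\le k\le\gamma m}(r_k-r_{k-1})\,\psi(k/m)=u\int_0^\gamma\psi(\lambda)\,d(\lambda^e).$$

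*Proof.* The sums are integrals of $\psi$ against positive measures on $[0,\gamma]$. Their distribution functions converge pointwise to $u\lambda^e$, so the measures converge weakly. ∎

## 3. Proof of Theorem 3

We keep the notation of 1.3 and distinguish cases by the dimension $d$ of $\phi(X)$.

**The first case** is $d=0$.

**Proposition 3.1.** *If $d=0$, then $\operatorname{vol}(X,B)\ge c^nv_{n-1}$.*

*Proof.* Here $M=0$. Lemmas 2.1 and 2.3 give
$$\operatorname{vol}(X,B)=\operatorname{vol}(Z_B)\ge c^n\operatorname{vol}(Z)\ge c^nv_{n-1}.$$
∎

**The second case** is that of an arbitrary $d\ge1$.

**Proposition 3.2.** *Suppose $d\ge1$. Put $e=n-d$ and $\gamma=\min\{c,\frac1{d+2}\}$. Then*
$$\operatorname{vol}(X,B)\ge(p-d)\,\gamma^e\,v_{e-1}.$$

*Proof.* The variety $\phi(X)\subset\mathbb P^{p-1}$ is nondegenerate, so its degree is at least $p-d$. If $e=0$, then $\operatorname{vol}(X,B)\ge M^n\ge p-n$, as required.

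Suppose $e\ge1$. Compose $\phi$ with a general linear projection to obtain $g:X\to\mathbb P^d$. Then $M\sim g^*H$ for a hyperplane $H$. A very general fibre of $g$ has at least $p-d$ connected components, and Lemma 2.3 applies to each of them. Thus the ranks in Lemma 2.4 satisfy
$$r_k=u\,\frac{k^e}{e!}+o(k^e),\qquad u\ge(p-d)v_{e-1}.$$

By (1.1), $g_*\mathcal O_X(k(K_X+D))\cong\mathcal E_k(kH)$. Part (ii) of the Positivity Theorem shows that $\mathcal E_k(lH)$ is globally generated for $l\ge k(d+2)$. We may therefore take $A_k=\lceil k/\gamma\rceil H$.

Uniformly for $k\le\gamma m$, we have
$$h^0(\mathbb P^d,mH-A_k)=\frac{(m-k/\gamma)^d}{d!}+O(m^{d-1}).$$
Lemmas 2.4 and 2.5 now give
$$\operatorname{vol}(X,B)\ \ge\ \binom nd\,u\int_0^\gamma\Bigl(1-\frac\lambda\gamma\Bigr)^d\,d(\lambda^e)=u\gamma^e .$$
∎

**The last case** is $d=1$, where the estimate can be improved.

**Proposition 3.3.** *If $d=1$, then $\operatorname{vol}(X,B)\ge\Phi_n(p,c)\,v_{n-2}$.*

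*Proof.* Let $f:X\to\Gamma$ be the fibration in the Stein factorization of $\phi$, and let $b$ be the genus of $\Gamma$. Write $M\sim f^*H$. Then $a=\deg H\ge p-1$. By Lemma 2.3, the ranks of the sheaves $\mathcal E_k=f_*\mathcal O_X(kZ)$ satisfy
$$r_k=u\,\frac{k^{n-1}}{(n-1)!}+o(k^{n-1}),\qquad u\ge v_{n-2}.$$

*Step 1 (global generation).* By (1.1) and part (i) of the Positivity Theorem, $\mathcal E_k(k(H-K_\Gamma))$ is nef. Hence $\mathcal E_k(A)$ is globally generated whenever
$$\deg A\ge k(a+2-2b)+2b.$$
For $k\ge1$, the right-hand side is at most $k(a+2)$. We take for $A_k$ any divisor of degree $k(a+2)$.

*Step 2 (counting sections).* Riemann–Roch gives
$$h^0(\Gamma,mH-A_k)\ge ma-k(a+2)+1-b.$$
Apply Lemmas 2.4 and 2.5 with $\gamma=\min\{c,\frac{p-1}{p+1}\}$. We obtain
$$\operatorname{vol}(X,B)\ \ge\ n\,u\int_0^\gamma\bigl(a-(a+2)\lambda\bigr)\,d(\lambda^{n-1}).$$
For $0\le\lambda\le\gamma$ we have
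$$a-(a+2)\lambda=a(1-\lambda)-2\lambda\ \ge\ p-1-(p+1)\lambda\ \ge\ 0 .$$
The proposition follows from (0.1). ∎

Theorem 3 follows from Propositions 3.1, 3.2 and 3.3.

## 4. Pairs on the Noether line

This section proves Theorem 5 and Corollary 2.

Let $e\ge1$ and $N=s_{e+1}-1=s_0\cdots s_e$. The numbers $s_i$ are pairwise coprime, and $\sum_{i=0}^e\frac1{s_i}=1-\frac1N$. Consider the well-known Sylvester hypersurface
$$Y=\{x_0^{s_0}+\dots+x_e^{s_e}+t^N=0\}\subset\mathbb P(N/s_0,\dots,N/s_e,1),$$
and let $S=\{t=0\}\subset Y$.

The hypersurface $Y$ is well formed and quasi-smooth, and $S$ is a quasi-smooth prime divisor. The usual formulas [IF] show that $(Y,S)$ is lc and that
$$\dim Y=e,\qquad K_Y\sim0,\qquad S^e=N^{1-e}=\kappa_{e-1}.$$

Call a monomial in $x_0,\dots,x_e$ *reduced* if its exponent of $x_0$ is at most $1$. A basis of $H^0(Y,lS)$ consists of the elements
$$t^{\,l-k}y,\qquad y\text{ reduced of degree }k\le l.\tag{4.1}$$
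The reduced monomials of any given degree are linearly independent on $S$. Also $h^0(Y,S)=1$, since all the $x_i$ have weight greater than $1$.

**Proposition 4.1.** *Let $d\ge1$, $n=d+e$ and $\mu\ge d+2$, and let $\beta\in(0,1]$ be rational. There is an $n$-dimensional log smooth pair $(X,B)$, with nonzero coefficients in $\{\beta,1\}$, such that*
$$H^0(X,K_X+\lfloor B\rfloor)\cong H^0(\mathbb P^d,\mathcal O(\mu-d-1))$$
*and*
$$\operatorname{vol}(X,B)=\binom nd\,\kappa_{e-1}\int_0^\beta\max\{\mu-d-1-\mu\lambda,\,0\}^d\,d(\lambda^e).\tag{4.2}$$
*Its canonical image is isomorphic to $\mathbb P^d$.*

*Proof.* *Step 1 (the construction).* Let $\Sigma\subset\mathbb P^d$ be a smooth divisor of degree $\mu$. Consider the lc pair
$$W=Y\times\mathbb P^d,\qquad\Delta=\beta\,(S\times\mathbb P^d)+Y\times\Sigma.$$
Each component of $S\times\Sigma$ determines a prime divisor over $W$, obtained by blowing up its generic point. Take a log resolution $\pi:X\to W$ on which these divisors appear, and call their sum $E$.

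Let $B$ be the strict transform of $\Delta$ plus all exceptional divisors **other than the components of $E$**, each with coefficient $1$. The crepant pullback of $\Delta$ has coefficient $\beta$ along $E$. Hence
$$K_X+B=\pi^*(K_W+\Delta)-\beta E+R,\tag{4.3}$$
where $R$ is effective, exceptional, and has no component in $E$.

*Step 2 (the geometric genus).* Since $h^0(Y,S)=1$, we have
$$H^0(K_W+\lfloor\Delta\rfloor)=H^0(K_W+Y\times\Sigma)\cong H^0(\mathbb P^d,\mathcal O(\mu-d-1)).$$
The pair $(W,Y\times\Sigma)$ is lc, and the components of $E$ have discrepancy $0$ with respect to it. So each of these forms is regular along $E$ and has at most a simple pole along every other exceptional divisor. They are therefore exactly the sections of $K_X+\lfloor B\rfloor$. The canonical map is the projection to $\mathbb P^d$ followed by a Veronese embedding.

*Step 3 (the volume).* By (4.3), $H^0(m(K_X+B))$ consists of the sections of $m(K_W+\Delta)$ that vanish to order at least $\beta m$ along $E$. Using (4.1), write such a section as
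$$\sum_y t^{\,\beta m-\deg y}\,y\otimes g_y,\qquad g_y\in H^0\bigl(\mathbb P^d,\mathcal O(m(\mu-d-1))\bigr).\tag{4.4}$$
Let $\Sigma_j$ be a component of $\Sigma$. Because reduced monomials of equal degree are independent on $S$, the order of (4.4) along the corresponding component of $E$ is
$$\min_y\bigl(\beta m-\deg y+\operatorname{ord}_{\Sigma_j}g_y\bigr).$$
Thus the condition is that every $g_y$ vanish to order at least $\deg y$ along $\Sigma$.

Put $\rho_k=h^0(Y,kS)$, so that $\rho_{-1}=0$. Then
$$h^0(m(K_X+B))=\sum_{0\le k\le\beta m}(\rho_k-\rho_{k-1})\;h^0\bigl(\mathbb P^d,\mathcal O(m(\mu-d-1)-k\mu)\bigr).\tag{4.5}$$
Since $\rho_k=\kappa_{e-1}k^e/e!+o(k^e)$, Lemma 2.5 gives (4.2). ∎

*Proof of Theorem 5(1) and 5(2).* For $e=n$, the pair $(Y,cS)$ has $p_g=1$ and volume $c^n\kappa_{n-1}$.

For $d=1$, $\mu=p+1$ and $\beta=c$, Proposition 4.1 gives $p_g=p$ and volume $\Phi_n(p,c)\kappa_{n-2}$.

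For $\mu=d+2$ and $\beta=c\ge\frac1{d+2}$, it gives $p_g=d+1$ and volume $(d+2)^{-e}\kappa_{e-1}$. ∎

*Proof of Theorem 5(3).* Put $e=n-1\ge2$ and $s=s_e$. The weight of $x_e$ is $s-1$. At a general point of $\{x_e=t=0\}$, the variety $Y$ has a transversal quotient singularity of type $\frac1s(-1,1)$ in the coordinates $(x_e,t)$.

Let $G$ be the divisor over $Y$ given by the primitive weight vector $(\frac1s,2-\frac1s)$. Its log discrepancy is $2$ with respect to $Y$, and $\frac1s$ with respect to $(Y,S)$.

Repeat the construction of Proposition 4.1 with $d=1$, $\mu=p+1$ and $\beta=1$. This time, also extract $G\times\mathbb P^1$ and omit it from $B$. The boundary is reduced. The forms of Step 2 have no pole along $G\times\mathbb P^1$, so $p_g=p$.

A section (4.4) must now also vanish to order at least $m(1-\frac1s)$ along $G\times\mathbb P^1$. The reduced monomials in $x_0,\dots,x_{e-1}$ are linearly independent on the irreducible affine cone over $\{x_e=t=0\}$. Hence this order is the least order of a nonzero term of (4.4).

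Let $y$ have degree $k$, and let $j$ be its exponent of $x_e$, so that $0\le j\le\frac k{s-1}$. The term belonging to $y$ is allowed exactly when
$$(m-k)\Bigl(2-\frac1s\Bigr)+\frac js\ \ge\ m\Bigl(1-\frac1s\Bigr).$$
This holds for all $k\le\frac m2$. It implies $k\le c'm$, where $c'=\frac{s-1}{2s-3}$. Counting as in (4.5), we get
$$\Phi_n(p,\tfrac12)\,\kappa_{n-2}\ \le\ \operatorname{vol}(X,B)\ \le\ \Phi_n(p,c')\,\kappa_{n-2}.$$
In particular, the pair is of general type.

The function $\max\{p-1-(p+1)\lambda,0\}$ is nonincreasing in $\lambda$. Rescaling $\lambda$ in (0.1) therefore gives
$$\Phi_n(p,c')\le(2c')^{n-1}\,\Phi_n(p,\tfrac12).$$
Finally, $2c'=1+\frac1{2s-3}$. ∎

*Proof of Theorem 5(4).* By Theorems 3(3) and 5(1), it suffices to show that a pair with $d\ge2$ has volume greater than $\Phi_n(p,c)\kappa_{n-2}$.

Put $e=n-d\le n-2$. We use three elementary estimates:
$$p-d\ge\frac{p-1}d,\qquad\min\Bigl\{c,\frac1{d+2}\Bigr\}\ge\frac{2c}{d+2}\ge\frac cn,\qquad\Phi_n(p,c)\le n(p-1)c^{n-1}.$$
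The first holds because $p\ge d+1$. Theorem 3(2) now gives
$$\frac{\operatorname{vol}(X,B)}{\Phi_n(p,c)\,\kappa_{n-2}}\ \ge\ \frac1{d\,c^{d-1}\,n^{e+1}}\cdot\frac{\kappa_{e-1}}{\kappa_{n-2}}\ \ge\ \frac{s_n-1}{n^{n-1}} .$$
The last step uses $d\,c^{d-1}\le1$ and $\kappa_{e-1}\ge\kappa_{n-3}\ge(s_n-1)\kappa_{n-2}$.

Since $s_n-1\ge2^{2^{n-1}}>n^{n-1}$ for $n\ge3$, the ratio is greater than $1$. ∎

*Proof of Corollary 2.* For $p_g\le2$, the right-hand side is not positive. For $p\ge3$, formula (0.1) gives
$$\Phi_n(p,\tfrac12)=2^{-n}\bigl((n+1)p-3n+1\bigr).$$
Apply Theorem 5(4) for the inequality and Theorem 5(1) for equality. ∎

## 5. An appendix

Liu [L] passed from normal surfaces to stable surfaces by normalization. The same step applies here.

**Proposition 5.1.** *Let $n\ge3$ and $0<c\le\frac12$. Let $(X,B)$ be an $n$-dimensional semi-log canonical pair with $K_X+B$ ample, whose nonzero coefficients are at least $c$. Then $(K_X+B)^n\ge\eta\,p_g(X,B)$, where*
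$$\eta=\min_{0\le d\le n}\ \frac1{d+1}\,\min\Bigl\{c,\frac1{d+2}\Bigr\}^{n-d}v_{n-d-1}.$$
*If Kollár's conjecture holds in dimensions $\le n-1$, then $\eta=c^n\kappa_{n-1}$. For rational $c$, this constant is then optimal.*

*Proof.* For a normal pair, the inequality follows from Theorem 3(1) and 3(2), since $p-d\ge\frac p{d+1}$.

In general, let $(X_i,B_i)$ be the components of the normalization, with the conductor included in $B_i$. Their volumes add up to $(K_X+B)^n$. The space $H^0(K_X+\lfloor B\rfloor)$ injects into $\bigoplus_iH^0(K_{X_i}+\lfloor B_i\rfloor)$. Summing over $i$ proves the inequality.

Now assume Kollár's conjecture. For $d\ge1$, the ratio of the $d$-th term in the minimum to the $0$-th term is at least
$$\frac{c^{-d}}{d+1}\cdot\frac{s_{n+1}-1}{n^{n-1}}>1.$$
Hence $\eta=c^n\kappa_{n-1}$. The first example in Theorem 5(1) attains equality. ∎

## References

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. **23** (2010), 405–468.

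[BDY] P. Bie, P. Du, Z. Yu, *Canonical volumes of threefolds with positive geometric genus*, arXiv:2611.14402.

[Ca] F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier **54** (2004), 499–630.

[CCJ] J. A. Chen, M. Chen, C. Jiang, *The Noether inequality for algebraic 3-folds* (with an appendix by J. Kollár), Duke Math. J. **169** (2020), 1603–1645.

[Ch] M. Chen, *Inequalities of Noether type for 3-folds of general type*, J. Math. Soc. Japan **56** (2004), 1131–1155.

[CJ] M. Chen, Z. Jiang, *A reduction of canonical stability index of 4 and 5 dimensional projective varieties with large volume*, Ann. Inst. Fourier **67** (2017), 2043–2082.

[ETW] L. Esser, B. Totaro, C. Wang, *Varieties of general type with doubly exponential asymptotics*, arXiv:2109.13383.

[F] O. Fujino, *Notes on the weak positivity theorems*, Adv. Stud. Pure Math. **74** (2017), 73–118.

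[HMX] C. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. **180** (2014), 523–571.

[IF] A. R. Iano-Fletcher, *Working with weighted complete intersections*, London Math. Soc. Lecture Note Ser. **281** (2000), 101–173.

[Kob] M. Kobayashi, *On Noether's inequality for threefolds*, J. Math. Soc. Japan **44** (1992), 145–156.

[Ko1] J. Kollár, *Log surfaces of general type; some remarks*, Contemp. Math. **162** (1994), 261–275.

[Ko2] J. Kollár, *Singularities of the minimal model program*, Cambridge Tracts in Math. **200**, 2013.

[L] W. Liu, *The minimal volume of log canonical surfaces of general type with positive geometric genus*, arXiv:1706.03716.

[PS] M. Popa, C. Schnell, *On direct images of pluricanonical bundles*, Algebra Number Theory **8** (2014), 2273–2295.

[T] B. Totaro, *Klt varieties with conjecturally minimal volume*, arXiv:2210.11354.

[TZ] S. Tsunoda, D.-Q. Zhang, *Noether's inequality for non-complete algebraic surfaces of general type*, Publ. Res. Inst. Math. Sci. **28** (1992), 21–38.

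[X] G. Xiao, *Fibered algebraic surfaces with low slope*, Math. Ann. **276** (1987), 449–466.
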